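\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ox}{\otimes}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\fm}{{\mathfrak m}}

\begin{document}

\title[An exponential Hilali inequality]{An exponential Hilali inequality for hyperelliptic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hilali conjecture, known for hyperelliptic spaces, says that an elliptic space
of total rational homotopy rank $N$ has total Betti number at least $N$.
We prove that for hyperelliptic spaces the total Betti number is at least $2^{N/5}$.
We also find the order of its minimum when either the even homotopy rank or the homotopy
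Euler characteristic is fixed. For pure and two-stage spaces we prove the bound $1.359^N$,
and we show that $1.365^N$ fails.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A simply-connected CW-complex $X$ is \emph{elliptic} when $\pi_*(X)\ox\QQ$ and $H^*(X,\QQ)$ are
finite-dimensional. Hilali \cite{Hi} proposed a comparison between the two dimensions.

\begin{conjecture}\label{conj}
Every elliptic space $X$ satisfies $\dim H^*(X,\QQ)\geq \dim \pi_*(X)\ox\QQ$.
\end{conjecture}

Both numbers can be read from the Sullivan minimal model $(\Lambda V,d)$ of $X$: they are
$\dim H(\Lambda V,d)$ and $\dim V$. Throughout the paper we write
 $$
 n=\dim V^{even},\qquad n+r=\dim V^{odd},\qquad\text{so that}\qquad \dim\pi_*(X)\ox\QQ=2n+r .
 $$
We deal with three classes of elliptic spaces, all of them with $d(V^{even})=0$. The space is
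\begin{itemize}
\item of \emph{pure type} if $d(V^{odd})\subset\Lambda V^{even}$;
\item \emph{hyperelliptic} if $d(V^{odd})\subset\Lambda^+V^{even}\ox\Lambda V^{odd}$;
\item \emph{two-stage} if $V^{odd}=U\oplus W$, with $dU=0$ and $dW\subset\Lambda(V^{even}\oplus U)$.
\end{itemize}
The first class is contained in each of the other two.

Conjecture \ref{conj} was proved for spaces of pure type by Hilali \cite{Hi}, in further cases by Hilali
and Mamouni \cite{HM}, and for all hyperelliptic spaces by Fern\'andez de Bobadilla, Fres\'an, Mu\~noz and
Murillo \cite{FFMM}. The last proof combines the inequality $\dim H^*(X,\QQ)\geq 2^r$ with a count of
the classes of word length at most two, which is quadratic in $n$. Amann proved the conjecture for two-stage spaces
\cite{Am1}, using work of Jessup and Lupton \cite{JL}. He also showed that on this class the ratio of homotopy to
cohomology tends to zero as the homotopy rank grows \cite{Am2}. The conjecture has been verified in formal dimension
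at most $20$ in \cite{CM}. For $r=0$ there is the classical bound $\dim H^*(X,\QQ)\geq 2^n$, see \cite[\S 32]{FHT}.

Our main result replaces the linear bound of \cite{FFMM} by an exponential one.

\begin{theorem}\label{thm:main}
Every hyperelliptic space $X$ satisfies
 $$
 \dim H^*(X,\QQ)\geq 2^{\frac15\dim\pi_*(X)\ox\QQ}.
 $$
\end{theorem}

This exceeds the bound of Conjecture \ref{conj} as soon as the homotopy rank is at least $23$.
More can be said if $n$ and $r$ are kept apart. Let $\mu(n,r)$ be the least total Betti number of a
hyperelliptic space with these invariants.

\begin{theorem}\label{thm:order}
For $1\leq r\leq n$ we have
 $$
 2^n\Big(\frac1{12}\sqrt{\frac rn}\,\Big)^{r}\leq\mu(n,r)\leq 2^n\Big(4\sqrt{\frac rn}\,\Big)^{r},
 $$
and for all $n\geq1$, $r\geq 0$ we have
 $$
 2^r\leq\mu(n,r)\leq 2^r\Big(1+(3/4)^{\lfloor r/3n\rfloor}\Big)^n .
 $$
Thus $\mu(n,r)$ has exact order $2^n n^{-r/2}$ for fixed $r$, and $\mu(n,r)\sim 2^r$ for fixed $n$.
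\end{theorem}

Of these four inequalities, $2^r\leq\mu(n,r)$ is the one from \cite{FFMM}.
For spaces of pure type we locate the best base of the exponential to within half a percent.

\begin{theorem}\label{thm:pure}
\begin{enumerate}
\item[(a)] Every two-stage elliptic space $X$, and so every elliptic space of pure type, satisfies
 $$
 \dim H^*(X,\QQ)\geq(2+\sqrt2)^{n/2}\,2^{r/2}\geq 1.359^{\,\dim\pi_*(X)\ox\QQ}.
 $$
\item[(b)] If $X$ is of pure type, then also $\dim H^*(X,\QQ)\geq(\sqrt3)^{\,\dim\pi_{odd}(X)\ox\QQ}$.
\item[(c)] Already for spaces of pure type, $1.359$ cannot be replaced by $1.365$ in {\rm(a)}, and
$\sqrt3=1.732\ldots$ cannot be replaced by $1.735$ in {\rm(b)}.
\end{enumerate}
\end{theorem}

We do not determine the best bases exactly. For hyperelliptic spaces, our results place the best base between $2^{1/5}=1.148\ldots$ and
$1.365$. Nor do we settle Conjecture \ref{conj} in general. Two natural extensions of the theorems are false:
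Theorem \ref{thm:pure}(b) fails for hyperelliptic spaces (Example \ref{ex:384}), and there is no exponential
bound for arbitrary elliptic spaces (Example \ref{ex:kostant}).

Section \ref{sec:models} collects the tools. In Section \ref{sec:pure} we prove Theorem \ref{thm:pure}. There the
lower bounds come from enlarging the model until it acquires a grading by weights, and the upper bounds come from a
recursion for torus bundles over products of $2$-spheres. In Section \ref{sec:hyper} we prove Theorems \ref{thm:main}
and \ref{thm:order}, by estimating the colength of an ideal in terms of its number of generators.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Minimal models and Koszul complexes}\label{sec:models}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our reference for rational homotopy theory is \cite{FHT}. A free graded commutative differential algebra with finitely many
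generators, all of degree at least $2$, and with decomposable differential, is the minimal model of a simply-connected
space. Products of spaces correspond to tensor products of models, so the three classes above are closed
under products. An elliptic space has $r\geq0$ and its cohomology satisfies Poincar\'e duality.

In most arguments only the parity of the degree matters, and we allow differential algebras that are graded by parity
alone. We write $h(C)$ for the total dimension of the homology of a complex $C$. For a sequence
$f=(f_1,\ldots,f_p)$ in a commutative $\QQ$-algebra $B$, the Koszul complex is
 $$
 K(f;B)=\big(B\ox\Lambda(y_1,\ldots,y_p),\ dy_j=f_j\big),
 $$
with the $y_j$ odd. We put $R=\QQ[x_1,\ldots,x_n]$ and $\fm=(x_1,\ldots,x_n)$. Degrees of polynomials always refer to word length.
A model of pure type is then $K(f;R)$, where $p=n+r$ and all $f_j\in\fm^2$.

The next two lemmas are standard.

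\begin{lemma}\label{lem:gysin}
Let $A$ be a differential algebra and let $A'=A\ox\Lambda z$, where $z$ is odd and $dz\in A$ is an even cocycle.
\begin{enumerate}
\item[(a)] If $h(A)<\infty$, then $h(A')=2\dim H(A)/([dz])\leq 2h(A)$.
\item[(b)] If $dz$ is not a zero divisor in $A$, then $A'\to A/(dz)$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Gysin sequence, $h(A')$ is the sum of the dimensions of the kernel and the cokernel of multiplication by $[dz]$
on $H(A)$. These dimensions are equal, which gives (a). In (b), the kernel $A\,dz\oplus Az$ is the cone of an isomorphism, so it
is acyclic.
\end{proof}

The following use of the Euler characteristic goes back to Deninger and Singhof \cite{DS}.

\begin{lemma}\label{lem:index}
Let $A$ be a differential algebra, free on finitely many even generators $x_i$ and odd generators $y_j$, with $h(A)<\infty$.
Suppose that the generators have positive integer weights $w(x_i)$, $w(y_j)$, and that $d$ preserves the weight. Then
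 $$
 h(A)\geq\frac{\prod_j|1-t^{w(y_j)}|}{\prod_i|1-t^{w(x_i)}|}
 $$
for every complex number $t$ of modulus one at which the denominator is not zero.
\end{lemma}

\begin{proof}
The part of $A$ of weight $k$ is a finite-dimensional complex. Its Euler characteristic $\chi_k$ is the coefficient of $t^k$ in
$\prod(1-t^{w(y_j)})/\prod(1-t^{w(x_i)})$. Since $\sum|\chi_k|\leq h(A)$, this series is a polynomial, and its modulus on the unit circle is at most $h(A)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Elliptic spaces of pure type}\label{sec:pure}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Removing the terms of higher order}

We would like to apply Lemma \ref{lem:index} with all $x_i$ of weight one, but the $f_j$ need not be
homogeneous. For some values of $t$ this can be repaired at no cost.

\begin{proposition}\label{prop:homog}
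Let $e\geq1$ and $f_1,\ldots,f_p\in\fm^e$. Let $k$ be $e$ or $e+1$, and put $t=\exp(\pi i/k)$. Then
 $$
 h(K(f;R))\geq |1-t^e|^p\,|1-t|^{-n}.
 $$
\end{proposition}

\begin{proof}
We may assume that the left side is finite. Let $g=(g_1,\ldots,g_m)$ be the list of all monomials of degree $k$, and let $f_j'$
be the component of degree $e$ of $f_j$. Then $f_j=f_j'+\sum_l c_{jl}g_l$ with $c_{jl}\in R$. In $K(f,g;R)$, let $z_l$ be the generator with
$dz_l=g_l$. Replacing $y_j$ by $y_j-\sum_l c_{jl}z_l$ shows that $K(f,g;R)\cong K(f',g;R)$. The latter algebra admits the weights
$w(x_i)=1$, $w(y_j)=e$, $w(z_l)=k$. Lemmas \ref{lem:gysin} and \ref{lem:index} give
 $$
 2^m\,h(K(f;R))\geq h(K(f',g;R))\geq|1-t^k|^m\,|1-t^e|^p\,|1-t|^{-n},
 $$
and $|1-t^k|=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pure}(b)]
Take $e=2$ and $k=3$. Then $|1-t|=1$ and $|1-t^2|=\sqrt3$.
\end{proof}

The constant $\sqrt3$ arises in a similar way in Mark's bound for the homology of a $3$-form acting on an exterior algebra \cite{Ma}.

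\subsection{Passing to the square of the ideal}

To reach the value $t=\exp(\pi i/4)$ we replace the $f_j$ by their pairwise products. The effect of this is controlled by the
following published result.

\begin{theorem}\label{thm:tau}
Let $S=\QQ[\lambda_1,\ldots,\lambda_p]$, and let $C$ be the Koszul complex over $S$ on the $\binom{p+1}2$ monomials of degree two.
Then $\tau(p)=h(C)$ satisfies $\tau(p)=O\big(p^{1/8}\,2^{p^2/2}\big)$.
\end{theorem}

Indeed, by J\'ozefiak and Weyman \cite{JW} (see also \cite{RR}), $H(C)$ is the direct sum of the Schur modules of $\QQ^p$
indexed by the self-conjugate partitions, each occurring once. The same sum is the homology of the free two-step nilpotent Lie algebra on $p$
generators \cite{Si}. Grassberger, King and Tirao \cite{GKT} proved that its dimension is asymptotic to a constant times $p^{1/8}2^{p^2/2}$.

\begin{proposition}\label{prop:square}
An elliptic model $K(f;R)$ of pure type satisfies $h(K(f;R))\geq(2+\sqrt2)^{n/2}\,2^{r/2}$.
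\end{proposition}

\begin{proof}
Write $h=h(K(f;R))$ and $p=n+r$. Make $R$ an $S$-algebra by $\lambda_j\mapsto f_j$, and let $\QQ_0=S/(\lambda_1,\ldots,\lambda_p)$.
The Koszul resolution of $\QQ_0$ gives $\dim\Tor^S_*(\QQ_0,R)=h$. The graded $S$-module $H(C)$ has a filtration with $\tau(p)$
quotients isomorphic to $\QQ_0$, so $\dim\Tor^S_*(H(C),R)\leq\tau(p)h$. As $C$ is a bounded complex of free modules, there is a spectral sequence
$\Tor^S_*(H(C),R)\Rightarrow H(C\ox_SR)$. Hence
 $$
 h(C\ox_SR)\leq\tau(p)\,h .
 $$
Now $C\ox_SR$ is the Koszul complex on the products $f_if_j\in\fm^4$, $i\leq j$. We apply Proposition \ref{prop:homog} with $e=k=4$, for which
$|1-t|^2=2-\sqrt2$, and obtain
 $$
 \tau(p)\,h\geq 2^{p(p+1)/2}\,(2-\sqrt2)^{-n/2}=2^{p^2/2}\,(2+\sqrt2)^{n/2}\,2^{r/2}.
 $$
For the $s$-th tensor power of the model, the numbers $n,r,h$ become $sn,sr,h^s$. Therefore
 $$
 h\geq\Big(2^{(sp)^2/2}/\tau(sp)\Big)^{1/s}\,(2+\sqrt2)^{n/2}\,2^{r/2}.
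 $$
Let $s\to\infty$ and use Theorem \ref{thm:tau}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pure}(a)]
We reduce to the pure case by a comparison with the free two-step nilpotent Lie algebra, in the spirit of \cite{GKT,JL,Ti}.
Let $u_1,\ldots,u_k$ be a basis of $U$ and let $(w_j)$ be a basis of $W$, both homogeneous. As $dw_j$ is even, we can write
 $$
 dw_j=f_j+\sum_{a<b}c_{jab}\,u_au_b ,
 $$
where $f_j\in\fm^2$ and the $c_{jab}\in\Lambda(V^{even}\oplus U)$ are even cocycles. Adjoin odd generators $z_{ab}$, $a<b$, with $dz_{ab}=u_au_b$,
and replace $w_j$ by $w_j-\sum c_{jab}z_{ab}$. The enlarged algebra becomes $K(f;R)\ox E$, where $E=\Lambda(u_a,z_{ab})$.
Lemma \ref{lem:index}, with $w(u_a)=1$, $w(z_{ab})=2$ and $t=i$, gives $h(E)\geq2^{k/2+\binom k2}$. By Lemma \ref{lem:gysin},
 $$
 h(\Lambda V)\geq 2^{-\binom k2}\,h(E)\,h(K(f;R))\geq 2^{k/2}\,h(K(f;R)).
 $$
Thus $K(f;R)$ is elliptic of pure type, with invariants $n$ and $r-k$, and Proposition \ref{prop:square} gives the first inequality.
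The second one holds because $\sqrt2>(2+\sqrt2)^{1/4}>1.359$.
\end{proof}

\subsection{A recursion for torus bundles}

Let $B_p=\QQ[x_1,\ldots,x_p]/(x_1^2,\ldots,x_p^2)$ be the cohomology of $(S^2)^p$. For $n,k\geq0$ and $r\geq1$ define
 $$
 a_k(n,r)=\min\ h\big(K(L_1,\ldots,L_{r-1},L_r^k;B_{n+r})\big),
 $$
where $L_1,\ldots,L_r$ range over the linear forms with rational coefficients. Put $a(n,r)=a_1(n,r)$ and $a(n,0)=2^n$.
These complexes are finite-dimensional, so each minimum is attained on a nonempty Zariski open set of choices of $(L_1,\ldots,L_r)$.

In particular, $a(n,r)$ is attained at linearly independent forms. Apply Lemma \ref{lem:gysin}(b) in two ways to the Koszul complex on
the $x_i^2$ and the $L_j$ over the polynomial ring. We find that $a(n,r)$ is the total Betti number of
 $$
 K\big(x_1^2,\ldots,x_{n+r}^2;\ \QQ[x_1,\ldots,x_{n+r}]/(L_1,\ldots,L_r)\big).
 $$
This is an elliptic minimal model of pure type, with $n$ generators of degree $2$ and $n+r$ generators of degree $3$. So we need upper bounds for $a(n,r)$.

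\begin{lemma}\label{lem:rec}
For $k,r\geq1$ we have $a_0(n,r)=0$ and
\begin{align}
 a_k(n,r)&\leq a_{k-1}(n-1,r)+a_{k+1}(n-1,r)\qquad(n\geq1),\label{eq:step}\\
 a_k(n,r)&\leq 2\,a(n+1,r-1),\label{eq:stop}\\
 a_k(0,r)&\leq 2^{r+1}.\label{eq:end}
\end{align}
\end{lemma}

\begin{proof}
A Koszul complex on a sequence containing $1$ is acyclic, so $a_0=0$. Inequality \eqref{eq:stop} is Lemma \ref{lem:gysin}(a).
For \eqref{eq:end} take $L_j=x_j$. The complex is then the tensor product of $r-1$ complexes with $h=2$ and one complex of dimension $4$.

For \eqref{eq:step}, let $p=n+r$ and choose $L_1,\ldots,L_r\in B_{p-1}$ attaining both minima on the right. In
$B_p=B_{p-1}\oplus B_{p-1}x_p$ use the forms $L_1,\ldots,L_{r-1},L_r+x_p$. Multiplication by $(L_r+x_p)^k$ has matrix
 $$
 \begin{pmatrix}L_r^k&0\\ kL_r^{k-1}&L_r^k\end{pmatrix},
 $$
which invertible row and column operations over $B_{p-1}$ bring to $\operatorname{diag}(L_r^{k-1},L_r^{k+1})$.
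(This is the Clebsch--Gordan rule.) Our complex is therefore the direct sum of the two complexes on the right of \eqref{eq:step}.
\end{proof}

Consider walks on the integers that start at $1$ and have steps $\pm1$, and fix $N\geq2$. Let $F_N(m)$ be the number of walks with $m$ steps
that end at $N$ and lie in $[1,N-1]$ until then. Let $W_N(n)$ be the number of walks with $n$ steps that never leave $[1,N-1]$.
Starting from $a_1(n,r)$, apply \eqref{eq:step} repeatedly. Discard the terms with $k=0$, and stop at a term when $k=N$ or when its first argument is $0$.
Then \eqref{eq:stop} and \eqref{eq:end} give, for $r\geq1$,
 \begin{equation}\label{eq:walk}
 a(n,r)\leq 2\sum_{m\leq n}F_N(m)\,a(n-m+1,r-1)+2^{r+1}W_N(n).
 \end{equation}

Define polynomials by $U_0=0$, $U_1=1$ and $\alpha U_k(\alpha)=U_{k-1}(\alpha)+U_{k+1}(\alpha)$. Thus
 $$
 U_2=\alpha,\qquad U_3=\alpha^2-1,\qquad U_4=\alpha^3-2\alpha,\qquad U_5=\alpha^4-3\alpha^2+1 .
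 $$
For $\alpha>(1+\sqrt5)/2=1.6180\ldots$ we have $U_1,\ldots,U_4\geq1$ and $U_5>0$. Expand $U_1=1$ by the rule
$U_k=\alpha^{-1}(U_{k-1}+U_{k+1})$, stopping as before. For such $\alpha$ and $N\leq5$ this gives
 \begin{equation}\label{eq:harm}
 U_N(\alpha)\sum_{m\leq n}F_N(m)\,\alpha^{-m}+W_N(n)\,\alpha^{-n}\leq1 .
 \end{equation}

We shall choose $N$ according to the ratio $r/n$. We use the following four pairs $(\alpha_i,\beta_i)$.
 $$
 \begin{array}{c|cc|ccc}
 i&\alpha_i&\beta_i&2\alpha_i&\beta_iU_i(\alpha_i)&\beta_iU_{i+1}(\alpha_i)\\ \hline
 2&1.619&2&3.238& &3.2423\ldots\\
 3&1.802&1.604&3.604&3.6045\ldots&3.6049\ldots\\
 4&1.88&1.304&3.76&3.7616\ldots&3.7669\ldots\\
 5&2&0.81&4&4.05&
 \end{array}
 $$

\begin{proposition}\label{prop:upper}
Let $\Phi(n,r)=\sum_{i=2}^5\alpha_i^n\beta_i^r$. There is a constant $c$ such that $a(n,r)\leq c\,\Phi(n,r)$ for all $n,r\geq0$.
\end{proposition}

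\begin{proof}
For $N\in\{3,4,5\}$ put $\rho_{N,i}=2\alpha_i/(\beta_iU_N(\alpha_i))>0$. The table shows that $\rho_{N,i}<1$ for $i=N-1$ and $i=N$.

The difference $\alpha_{i+1}^n\beta_{i+1}^r-\alpha_i^n\beta_i^r$ has the sign of $s_in-r$, where
$s_i=\log(\alpha_{i+1}/\alpha_i)/\log(\beta_i/\beta_{i+1})$. The numbers
 $$
 s_2=0.48\ldots,\qquad s_3=0.20\ldots,\qquad s_4=0.12\ldots
 $$
are strictly decreasing. So for real $n,r\geq0$ with $n+r=1$, the largest of the four terms $\alpha_i^n\beta_i^r$ occurs at one index or at two consecutive ones.
By compactness and homogeneity, there is $\eta>0$ with the following property: for each $(n,r)$ there is $N\in\{3,4,5\}$ such that the two terms with
$i\notin\{N-1,N\}$ are at most $e^{-\eta(n+r)}\Phi(n,r)$. Hence there are $\delta>0$ and $p_0$ such that, with this choice of $N$,
 $$
 \sum_{i=2}^5\rho_{N,i}\,\alpha_i^n\beta_i^r\leq(1-\delta)\,\Phi(n,r)\qquad\text{whenever }n+r\geq p_0 .
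 $$

Choose $c\geq\max(1,2/\delta)$ so that the statement holds for $n+r<p_0$. We argue by induction on $r$. The case $r=0$ holds since $\alpha_5=2$.
Let $r\geq1$ and $n+r\geq p_0$, and take $N$ as above. By \eqref{eq:harm} we have $\sum_mF_N(m)\alpha_i^{-m}\leq1/U_N(\alpha_i)$ and
$2^rW_N(n)\leq\alpha_2^n\beta_2^r$. Then \eqref{eq:walk} and the induction hypothesis give
 $$
 a(n,r)\leq c\sum_{i=2}^5\rho_{N,i}\,\alpha_i^n\beta_i^r+2\,\Phi(n,r)\leq\big(c(1-\delta)+2\big)\Phi(n,r)\leq c\,\Phi(n,r).\qedhere
 $$
\end{proof}

\subsection{Proof of Theorem \ref{thm:pure}(c)}

Take $(n,r)=(5k,k)$, so that the total homotopy rank is $11k$. We have
 $$
 \max_i\alpha_i^5\beta_i=\alpha_4^5\beta_4=30.62\ldots<30.65\ldots=1.365^{11}.
 $$
By Proposition \ref{prop:upper}, $a(5k,k)<1.365^{11k}$ for large $k$.

Next take $(n,r)=(35k,17k)$, so that the odd homotopy rank is $52k$. We have
 $$
 \max_i\,(35\log\alpha_i+17\log\beta_i)=28.646\ldots<28.652\ldots=52\log1.735 ,
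 $$
with the maximum at $i=2$. Hence $a(35k,17k)<1.735^{52k}$ for large $k$. \qed

\begin{remark}
If all $f_j$ are quadratic forms, Lemma \ref{lem:index} gives $h(K(f;R))\geq|1+t|^n|1-t^2|^r$ on the whole unit circle. The best choice of $t$
yields $h\geq c_0^{2n+r}$, where $c_0=1.3641\ldots$ is the largest root of $c^6-4c^2+1$. We expect $c_0$ and $\sqrt3$ to be the exact constants for spaces of pure type in
Theorem \ref{thm:pure}, but we have no proof.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The hyperelliptic case}\label{sec:hyper}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\Lambda V=R\ox\Lambda(y_1,\ldots,y_{n+r})$ be a hyperelliptic minimal model. The odd generators may now occur in the differential, so the
changes of variables of Section \ref{sec:pure} are no longer available. Let $f_j\in\fm^2$ be the polynomial obtained from $dy_j$ by setting all odd
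generators equal to zero, and put $I=(f_1,\ldots,f_{n+r})\subset R$.

\subsection{Two quotients of the minimal model}

\begin{lemma}\label{lem:two}
We have $h(\Lambda V)\geq2^r$ and $h(\Lambda V)\geq\dim R/I$.
\end{lemma}

\begin{proof}
The first inequality is from \cite{FFMM}; we recall the short argument given in \cite{Am1}. Adjoin odd generators $z_1,\ldots,z_n$ with $dz_i=x_i$.
By Lemma \ref{lem:gysin}(b), the result is quasi-isomorphic to $\Lambda V/(x_1,\ldots,x_n)=\Lambda V^{odd}$, whose differential is zero. Lemma \ref{lem:gysin}(a) then gives
$2^nh(\Lambda V)\geq2^{n+r}$.

For the second, let $\varphi:\Lambda V\to R/I$ be the algebra map with $x_i\mapsto x_i$ and $y_j\mapsto0$. The composite $\varphi d$ vanishes on the generators, hence
everywhere by the Leibniz rule. So $\varphi$ induces a map $H(\Lambda V)\to R/I$. This map is onto, because $R$ consists of cocycles.
\end{proof}

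\subsection{The colength of an ideal with few generators}

The next proposition turns any one example with small colength into a lower bound for all ideals with the same number of generators.

\begin{proposition}\label{prop:colength}
Let $Q_1,\ldots,Q_{n+r}\in R$ be quadratic forms, possibly zero, such that $R/(Q_1,\ldots,Q_{n+r})$ is finite-dimensional, and let $b(t)=\sum b_it^i$ be
the Hilbert series of this quotient. Then for any $f_1,\ldots,f_{n+r}\in\fm^2$ and $0\leq t<1$,
 $$
 \dim R/(f_1,\ldots,f_{n+r})\geq\frac{(1+t)^{2n}\,(1-t^2)^{2r}}{b(t^2)} .
 $$
\end{proposition}

We need a familiar inequality of Golod--Shafarevich type; compare \cite{GS,Fr}. For a quotient $B$ of the local ring $R_\fm$, put
$H_B(t)=\sum_i\dim(\fm^iB/\fm^{i+1}B)\,t^i$. This series converges for $0\leq t<1$, since its coefficients are bounded by those of $H_{R_\fm}(t)=(1-t)^{-n}$.

\begin{lemma}\label{lem:GS}
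If $f\in\fm^2$ and $0\leq t<1$, then $H_{B/fB}(t)\geq(1-t^2)H_B(t)$.
\end{lemma}

\begin{proof}
With the convention $\fm^kB=B$ for $k\leq0$, the sequence
 $$
 B/\fm^{k-1}B\xrightarrow{\ f\ }B/\fm^{k+1}B\longrightarrow B/(fB+\fm^{k+1}B)\longrightarrow0
 $$
is exact for all $k\geq0$. So the dimension of the third term is at least that of the second minus that of the first. Multiply by $t^k$, sum over $k$, and use
$\sum_k\dim(B/\fm^{k+1}B)\,t^k=H_B(t)/(1-t)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:colength}]
As in \cite{FFMM}, we perturb the equations and use semicontinuity. Choose $D\geq1$ with $b_D=0$. For $\xi\in\QQ$ let $I_\xi$ be the ideal generated by the $f_j+\xi Q_j$, and let $J_\xi$ be the
ideal generated by their quadratic parts. For all but finitely many $\xi$, the rank of a matrix $P+\xi P'$ is at least the rank of $P$ and at least the rank of $P'$. We can therefore fix $\xi$ such that
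 $$
 \dim R/(I_\xi+\fm^{D+1})\leq\dim R/(I_0+\fm^{D+1})
 \qquad\text{and}\qquad
 \dim(R/J_\xi)_i\leq b_i\quad(0\leq i\leq D).
 $$

Let $M=R_\fm/I_\xi R_\fm$ and write $H_M(t)=\sum g_it^i$. The associated graded ring of $M$ is a quotient of $R/J_\xi$. Hence $g_i\leq b_i$ for $i\leq D$, and in particular $g_D=0$.
By Nakayama's lemma, $\fm^DM=0$. Thus $g_i\leq b_i$ for all $i$, and $M=R/(I_\xi+\fm^{D+1})$, which gives
 $$
 \textstyle\sum_i g_i=\dim M\leq\dim R/I_0 .
 $$
On the other hand, $n+r$ applications of Lemma \ref{lem:GS} give
 $$
 \textstyle\sum_i g_it^i\geq(1-t^2)^{n+r}(1-t)^{-n}=(1+t)^n(1-t^2)^r .
 $$
By the Cauchy--Schwarz inequality,
 $$
 (1+t)^{2n}(1-t^2)^{2r}\leq\Big(\sum_i g_i\Big)\Big(\sum_i g_it^{2i}\Big)\leq(\dim R/I_0)\,b(t^2).\qedhere
 $$
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Apply Proposition \ref{prop:colength} to the forms $x_1^2,\ldots,x_n^2,0,\ldots,0$, for which $b(t)=(1+t)^n$, and take $t=1/3$.
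Together with Lemma \ref{lem:two}, this gives
 $$
 h(\Lambda V)\geq\max\big\{\,2^r,\ (8/5)^n(8/9)^{2r}\,\big\}.
 $$
If $r\geq n/2$, then $r\geq(2n+r)/5$ and the first term suffices. If $r\leq n/2$, the second term is at least $(64/45)^n$. Since $64^2>2\cdot45^2$, this is at least
$2^{n/2}\geq2^{(2n+r)/5}$. \qed

\subsection{Proof of Theorem \ref{thm:order}}

Let $m\geq1$ and $L=x_1+\cdots+x_m\in B_m$. By the hard Lefschetz theorem for $(S^2)^m$ (see \cite{St}), multiplication by $L^2$ has maximal rank in every degree. So
$B_m/(L^2)$ has Hilbert series $P_m(t)=\sum_i\max(e_i,0)\,t^i$, where
 $$
 e_i=\binom mi-\binom m{i-2}=\binom{m+1}i-\binom{m+1}{i-1}=\binom{m+2}i\Big(1-\frac{2i}{m+2}\Big).
 $$
The second expression gives $P_m(1)=\binom{m+1}{\lfloor(m+1)/2\rfloor}\leq2^{m+1}/\sqrt{m+1}$. For $0\leq s\leq1$, the third one bounds $P_m(s)$ by $(1+s)^{m+2}$ times the expected value of
$|1-2Z/(m+2)|$, where $Z$ is binomial with parameters $m+2$ and $s/(1+s)$. The variable $1-2Z/(m+2)$ has mean $(1-s)/(1+s)$ and standard deviation at most $1/\sqrt{m+2}$. Hence
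 \begin{equation}\label{eq:Pm}
 P_m(s)\leq(1+s)^m\Big(2(1-s)+\frac4{\sqrt{m+2}}\Big).
 \end{equation}

Now let $1\leq r\leq n$ and put $\varepsilon=\sqrt{r/n}$. Divide the $n$ variables into $r$ blocks of sizes $m_1,\ldots,m_r\geq\lfloor n/r\rfloor$, so that $1/\sqrt{m_a+1}\leq\varepsilon$.
Let $Q_1,\ldots,Q_{n+r}$ be the squares of the variables, together with the square of the sum of each block.

By Lemma \ref{lem:gysin}, the model $K(Q;R)$, which is of pure type, has total Betti number
 $$
 \prod_{a=1}^r2P_{m_a}(1)\leq2^n(4\varepsilon)^r .
 $$
This is the first upper bound of the theorem.

For the lower bound, apply Proposition \ref{prop:colength} to the same forms, with $t^2=1-\varepsilon$. By \eqref{eq:Pm}, $b(t^2)\leq(1+t^2)^n(6\varepsilon)^r$. Moreover $1-t\leq\varepsilon\leq1$, so
 $$
 \frac{(1+t)^2}{1+t^2}=2-\frac{(1-t)^2}{1+t^2}\geq2-\varepsilon^2\geq2^{1-\varepsilon^2}.
 $$
Since $n\varepsilon^2=r$, Lemma \ref{lem:two} gives
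 $$
 \mu(n,r)\geq2^{n-r}\,\varepsilon^{2r}\,(6\varepsilon)^{-r}=2^n(\varepsilon/12)^r .
 $$

The inequality $\mu(n,r)\geq2^r$ is in Lemma \ref{lem:two}, so only the last upper bound remains. For $k\geq0$ consider the hyperelliptic model with generators $x$ of degree $2$,
$y,u_a,v_a$ of degree $3$ and $w_a$ of degree $7$, where $1\leq a\leq k$, and
 $$
 dx=du_a=dv_a=0,\qquad dy=x^2,\qquad dw_a=x\,u_av_a .
 $$
Its invariants are $(1,3k)$. By Lemma \ref{lem:gysin}(b) it is quasi-isomorphic to $\QQ[x]/(x^2)\ox E$ with differential $x\partial$, where $E=\Lambda(u_a,v_a,w_a)$ and $\partial w_a=u_av_a$.
The complex $(E,\partial)$ is the tensor product of $k$ complexes of dimension $8$ with homology of dimension $6$. So $\partial$ has rank $(8^k-6^k)/2$, and the total Betti number of the model is
 $$
 2\cdot8^k-(8^k-6^k)=2^{3k}\big(1+(3/4)^k\big).
 $$
Take $k=\lfloor r/3n\rfloor$. The product of $n$ copies of this space and $r-3nk$ copies of $S^3$ has invariants $(n,r)$ and total Betti number $2^r(1+(3/4)^k)^n$. \qed

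\subsection{Two examples}

\begin{example}\label{ex:384}
Theorem \ref{thm:pure}(b) does not extend to hyperelliptic spaces. Let $A=K(x_1^2,x_1x_2,x_2^2;\QQ[x_1,x_2])$, with $x_1,x_2$ of degree $2$. Its Betti numbers are $1,2,2,1$, in degrees $0,2,5,7$.
The cocycle $z=x_1y_2-x_2y_1$ is not exact, so by Poincar\'e duality multiplication by $[z]$ has rank $2$ on $H(A)$. Viewed as a differential, it has homology of dimension $2$.
Put $\zeta=z\ox1+1\ox z\in A\ox A$. By the K\"unneth formula, multiplication by $[\zeta]$ on $H(A\ox A)$ has homology of dimension $4$, hence rank $16$.

Adjoin $w_1,\ldots,w_5$, of degrees $3,7,11,15,19$, with $dw_1=0$ and $dw_{i+1}=\zeta w_i$. The result is a hyperelliptic model with $11$ odd generators. Let $\theta$ be the derivation of
$E=\Lambda(w_1,\ldots,w_5)$ with $\theta w_1=0$ and $\theta w_{i+1}=w_i$. The exterior powers of the irreducible $5$-dimensional representation of $\mathfrak{sl}_2$ have $1,1,2,2,1,1$ irreducible summands, so $\theta$ has rank $32-8=24$.
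Filtering by the degree in $E$ gives a spectral sequence that starts from $H(A\ox A)\ox E$ and whose first nonzero differential is $[\zeta]\ox\theta$. The total Betti number is therefore at most
 $$
 36\cdot32-2\cdot16\cdot24=384<3^{11/2}=420.8\ldots
 $$
\end{example}

\begin{example}\label{ex:kostant}
Theorem \ref{thm:main} does not extend to all elliptic spaces, with any base greater than one. Take generators $y_{ij}$ of degree $2(j-i)+1$, for $1\leq i<j\leq k$, with $dy_{ij}=\sum_{i<l<j}y_{il}y_{lj}$.
Up to the grading, this is the cochain algebra of the Lie algebra of strictly upper triangular $k\times k$ matrices. By Kostant's theorem \cite{Ko} its cohomology has dimension $k!$, while the homotopy rank is $\binom k2$.
\end{example}

\end{document}
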